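\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\underline{e}}
\newcommand{\one}{\underline{1}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Long exact sequences and their uniqueness]{Long exact sequences for the cohomology of a group extension and the uniqueness of their maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The seven-term exact sequence of a group extension is the beginning of one of a family of long exact sequences. We describe the terms and maps of these sequences in every degree and for arbitrary coefficients, both by extensions and by closed cocycle formulas, and we prove that naturality and exactness determine all the maps up to sign. More generally, every natural map between terms of the Lyndon-Hochschild-Serre spectral sequence extends uniquely to a natural map defined for all first quadrant double complexes. In particular, the only natural maps between entries of the $r$-th page are the multiples of the identity and of the differential. We also show that the spectral sequence of any first quadrant double complex occurs, from the second page on, for one fixed direct product of groups.
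\end{abstract}

\maketitle

\section{Introduction}
Consider a group extension
\[\e:\quad 1\longrightarrow N\longrightarrow G\stackrel{\pi}{\longrightarrow} Q\longrightarrow 1\]
and a $G$-module $M$. In low degrees, the Lyndon-Hochschild-Serre spectral sequence \cite{HS} is summarized by Sah's exact sequence \cite{Sah}
\begin{equation}\label{seven}
\begin{aligned}
0\to H^1(Q,M^N)&\xrightarrow{\infl} H^1(G,M)\xrightarrow{\res} H^1(N,M)^Q\xrightarrow{\tr} H^2(Q,M^N)\\
&\xrightarrow{\infl} H^2(G,M)_1\xrightarrow{\rho} H^1(Q,H^1(N,M))\xrightarrow{\lambda} H^3(Q,M^N),
\end{aligned}
\end{equation}
in which $H^2(G,M)_1$ consists of the classes that vanish on $N$. Dekimpe, Hartl and Wauters \cite{DHW} built a natural exact sequence of this form by group theoretic means, and described its maps by extensions and by cocycles. They left open whether their $\tr$ and $\rho$ are the maps of the spectral sequence. Huebschmann \cite{Hue15} proved that they are, by comparing them with his descriptions of differentials \cite{Hue81a} and with his eight-term sequence \cite{Hue81b}, which ends in $H^3(G,M)$.

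In this paper we remove the restriction on the degree, and we show that no comparison of constructions is needed to identify the maps up to sign. For every $t\geq1$ there is a long exact sequence
\begin{equation}\label{long}
\cdots\to H^n(G,M)_{t-1}\xrightarrow{\iota} H^n(G,M)_t\xrightarrow{\rho} H^{n-t}(Q,H^t(N,M))\xrightarrow{\lambda} H^{n+1}(G,M)_{t-1}\to\cdots,
\end{equation}
which starts at $n=t$ with an injective map $\iota$. Here $H^n(G,M)_0=H^n(Q,M^N)$ and $H^n(G,M)_n=H^n(G,M)$, and for $t=1$ the first seven terms are those of (\ref{seven}). The existence of (\ref{long}) is formal: these sequences make up a derived exact couple in the sense of Massey \cite{Massey}. We describe all their terms and maps by extensions (theorem \ref{thm:triples}) and by cocycles (theorem \ref{thm:cocycles}), with no hypothesis on $\e$ or $M$.

Our main result (theorem \ref{thm:main}) determines all natural maps between the groups that can be extracted from the spectral sequence: each of them extends uniquely to a natural map defined for arbitrary first quadrant double complexes. Here ``natural'' refers to both the extension and the module, as in \cite{DHW}. It follows that each map in (\ref{long}), and each differential $d_r$ within the first quadrant, generates the infinite cyclic group of all natural maps from its source to its target. Moreover, \emph{any} natural maps that make (\ref{seven}) or (\ref{long}) exact are the standard ones up to sign (theorem \ref{thm:unique}). If only finite groups are allowed, the signs have to be replaced by the units of $\widehat{\Z}$. The new terms cannot be avoided, since no product of groups $H^n(G,M)$ and $H^p(Q,H^t(N,M))$ can serve as a natural eighth term of (\ref{seven}).

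The closest earlier uniqueness theorem known to us is due to Barnes \cite{Barnes}. It says that filtered complexes which depend functorially on $M$ and satisfy suitable axioms all produce the same spectral sequence. Our theorem concerns a single map, which is not assumed to come from any complex. The cocycle description has more precedents. Twisted resolutions go back to Wall \cite{Wall} and Szczarba \cite{Sz}. In the setting of Hopf crossed products, Guccione and Guccione \cite{GG} gave such a resolution with closed formulas for the boundary and with recursively defined comparison maps. Wang, Ning and Cheng \cite{WNC} worked out the cochain equations for coefficients in $U(1)$ up to degree four and conjectured their general structure. What we add here is a short derivation in which the comparison maps, in both directions, are also in closed form.

We first construct the sequences (section \ref{sec:sequence}) and interpret them by extensions (section \ref{sec:extensions}). Section \ref{sec:categorical} collects the categorical tools. In section \ref{sec:U} we associate a $G$-module to every double complex, and in section \ref{sec:natural} we use these modules to prove the uniqueness results. The cocycle formulas are derived in section \ref{sec:cocycles} and applied to the finite Heisenberg groups in section \ref{sec:example}. In section \ref{sec:split} we show that one split extension realizes the spectral sequence of every first quadrant double complex.

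\section{Construction of the sequences}\label{sec:sequence}

A double complex $S$ has commuting differentials $d_h$ and $d_v$ of bidegrees $(1,0)$ and $(0,1)$. Its total differential is $d=d_v+(-1)^td_h$ on $S^{p,t}$. We say that $S^{p,t}$ lies in column $p$ and row $t$, and we write $F^p$ for the subcomplex of the total complex formed by the columns $\geq p$.

Suppose that $S$ lies in the first quadrant, and set
\[H^n_t(S)=\Image\big(H^n(F^{n-t})\to H^n(F^{n-t-1})\big).\]
Thus $H^n_t(S)$ consists of the $n$-cocycles supported in the rows $\leq t$, modulo those that are coboundaries of cochains supported in the rows $\leq t$. The derived couple of the exact couple of the filtration (see \cite{Massey} or \cite[5.9]{Weibel}) consists of the exact sequences
\begin{equation}\label{formal}
\cdots\to H^n_{t-1}(S)\xrightarrow{\iota}H^n_t(S)\xrightarrow{\rho}E_2^{n-t,t}(S)\xrightarrow{\lambda}H^{n+1}_{t-1}(S)\to\cdots.
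\end{equation}
The map $\iota$ is induced by inclusion and $\rho$ takes the component in row $t$. An element of $E_2^{n-t,t}$ is represented by a cochain $x$ in the rows $\leq t$ such that $dx$ lies in the rows $\leq t-1$, and $\lambda$ sends it to $[dx]$. The later pages are $E_r=\lambda^{-1}(\Image\iota^{r-2})/\rho(\Ker\iota^{r-2})$. Observe that $H^n_{-1}=0$, so that $\rho$ identifies $H^n_0$ with $E_2^{n,0}$, and that $H^n_t$ is the cohomology of the total complex for $t\geq n$.

For a group $\Gamma$, let $B(\Gamma)$ be the normalized homogeneous bar resolution. It is spanned by the tuples $(g_0,\dots,g_n)$, a tuple with two equal neighbours being zero. Given $\e$, we write $R=B(G)$ and $P=B(Q)$, and we set
\[D(\e,M)^{p,t}=\Hom_G(R_t\otimes P_p,M),\qquad d_v=(\partial\otimes1)^*,\quad d_h=(1\otimes\partial)^*.\]
The spectral sequence of $D(\e,M)$ is the Lyndon-Hochschild-Serre spectral sequence, with $E_2^{p,t}=H^p(Q,H^t(N,M))$, and its edge maps are inflation and restriction. We define
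\[H^n(G,M)_t=H^n_t(D(\e,M)).\]
Now (\ref{formal}) becomes (\ref{long}). The group $H^n(G,M)_{n-1}$ is the kernel of $\res:H^n(G,M)\to H^n(N,M)$, so the notation agrees with that of (\ref{seven}).

A \emph{morphism of pairs} $(\e,M)\to(\e',M')$ consists of a morphism of extensions $\e'\to\e$ and a $G'$-linear map $M\to M'$. Since $D$ is a functor of pairs, the sequences (\ref{long}) are natural.

\section{Description by extensions}\label{sec:extensions}

Let $p,t\geq0$. A \emph{triple of type} $(p,t)$ consists of a $Q$-module $A$ and classes $\xi\in H^p(Q,A)$ and $\eta\in\Ext^t_G(A,M)$. We consider the equivalence relation generated by
\[(A,\xi,f^*\eta)\sim(A',f_*\xi,\eta),\qquad f\in\Hom_Q(A,A').\]
A dot denotes the Yoneda product, that is, the splicing of extensions.

Let $Y$ be the complex of $Q$-modules $\Hom_N(R,M)$, let $Z^t\subseteq Y^t$ be its module of cocycles, and let $Y_{\leq t}=(Y^0\to\cdots\to Y^{t-1}\to Z^t)$. We write $[-,-]$ for morphisms in the derived category of $Q$-modules. If $P'$ is a free resolution of the $Q$-module $A$, then $R\otimes P'$ is a free resolution of $A$ over $G$. Hence
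\begin{equation}\label{adjunction}
\Ext_G^t(A,M)=[A,Y[t]]=[A,Y_{\leq t}[t]],
\end{equation}
and the first identification is compatible with Yoneda products by classes in $\Ext_Q^*$. In particular, a class $\eta\in\Ext^t_G(A,M)$ induces a $Q$-linear map $\overline{\eta}:A\to H^t(N,M)$, and the inclusion $Z^t\to Y[t]$ defines a class $\eta_t\in\Ext_G^t(Z^t,M)$. For $t\geq1$, let $\epsilon_t$ be the class of the extension of $Q$-modules
\[0\to Z^{t-1}\to Y^{t-1}\to Z^t\to H^t(N,M)\to0.\]

\begin{theorem}\label{thm:triples}
The elements of $H^{p+t}(G,M)_t$ correspond bijectively to the equivalence classes of triples of type $(p,t)$. Up to signs that depend only on the degrees, the maps in (\ref{long}) are
\[\iota(A,\epsilon\cdot\xi',\eta)=(A',\xi',\eta\cdot\epsilon),\qquad \rho(A,\xi,\eta)=\overline{\eta}_*\xi,\qquad \lambda(\xi)=(Z^{t-1},\epsilon_t\cdot\xi,\eta_{t-1}).\]
In the first formula, a class of positive degree is written in any way as a product of some $\epsilon\in\Ext^1_Q(A',A)$ and $\xi'\in H^*(Q,A')$.
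\end{theorem}
\begin{proof}
Put $X=Y_{\leq t}[t]$. Since $D(\e,M)=\Hom_Q(P,Y)$, the definition of $H^n_t$ gives $H^{p+t}(G,M)_t=[\Z,X[p]]$. Using (\ref{adjunction}), we send $(A,\xi,\eta)$ to the composition $\Z\to A[p]\to X[p]$. This respects the equivalence relation.

Let $\Omega$ be the cokernel of $P_{p+1}\to P_p$ and let $\xi_0\in H^p(Q,\Omega)$ be the class of the quotient map. Every $\xi$ is of the form $f_*\xi_0$, so every triple is equivalent to a triple $(\Omega,\xi_0,\eta)$. For $p=0$ we have $\Omega=\Z$, and bijectivity follows. For $p>0$, let $i:\Omega\to P_{p-1}$ be the inclusion. As $[P_a,X[b]]=0$ for $b>0$, dimension shifting gives an exact sequence
\[[P_{p-1},X]\xrightarrow{i^*}[\Omega,X]\xrightarrow{\xi_0^*}[\Z,X[p]]\to0.\]
This proves surjectivity. Since $i_*\xi_0=0$, the maps $(1,0)$ and $(1,i)$ show that $(\Omega,\xi_0,\eta)$ and $(\Omega,\xi_0,\eta+i^*\zeta)$ are both equivalent to $(\Omega\oplus P_{p-1},(\xi_0,0),(\eta,\zeta))$. This proves injectivity.

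By the description of its maps in section \ref{sec:sequence}, the sequence (\ref{long}) is, up to signs, the hypercohomology sequence of the triangle $Y_{\leq t-1}\to Y_{\leq t}\to H^t(N,M)[-t]$. The formulas for $\iota$ and $\rho$ now follow from the associativity of composition. The inclusion of the subcomplex $(Y^{t-1}\to Z^t)$ in $Y_{\leq t}$ shows that the connecting morphism of the triangle is, up to sign, $\epsilon_t$ followed by $\eta_{t-1}$. This gives the formula for $\lambda$.
\end{proof}

For instance, an element of the eighth term $H^3(G,M)_1$ is given by a group extension $0\to A\to E\to Q\to1$ together with a $G$-module extension $0\to M\to M'\to A\to0$. Its image under $\rho$ is the push-out of $E$ along the connecting map $A\to H^1(N,M)$.

\section{A categorical point of view}\label{sec:categorical}

Fix a commutative ring $k$, and let $\mathcal{D}_k$ be the category of first quadrant double complexes of $k$-modules. A \emph{term} is a functor from $\mathcal{D}_k$ to $k$-modules that can be obtained from the functors $H^n_t$ and $E_2^{p,t}$ by repeatedly forming finite direct sums, and kernels and cokernels of natural maps. All natural maps are understood to be $k$-linear. The groups $E_r^{p,t}$ with $2\leq r\leq\infty$, the total cohomology groups and the steps of their filtrations are terms.

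A \emph{tower} is an inverse system indexed by $j=0,1,2,\dots$. A tower of modules $(A_j)$ is \emph{null} if for every $j$ the map $A_l\to A_j$ is zero for some $l\geq j$. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are null. The null towers form a Serre subcategory, and the pro-isomorphisms are the maps that become invertible in the abelian quotient category. As $\varprojlim$ and $\varprojlim^1$ vanish on null towers, a pro-isomorphism induces an isomorphism of inverse limits.

\begin{lemma}\label{lem:pro}
If a map of towers in $\mathcal{D}_k$ induces a pro-isomorphism on every $E_2^{p,t}$, then it induces a pro-isomorphism on every term. In particular, a map in $\mathcal{D}_k$ that induces an isomorphism on $E_2$ does so on every term.
\end{lemma}
\begin{proof}
We work in the quotient category. For $H^n_t$, use induction on $t$ and the five-lemma in (\ref{formal}). The property passes to finite direct sums, kernels and cokernels because the quotient functor is exact. For the last statement, take constant towers.
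\end{proof}

Natural maps on $\mathcal{D}_k$ can be computed with the usual staircase complexes (compare \cite{CELW}).

\begin{lemma}\label{lem:formal}
Let $T$ and $T'$ be first quadrant entries of the same page $E_r$, with $2\leq r<\infty$. Alternatively, let $r=2$ and let $T$ and $T'$ be among the terms $H^n_t$ with $0\leq t\leq n$ and $E_2^{p,t}$ with $p\geq0$, $t\geq1$. If one of the maps $\mathrm{id}$, $\iota^j$, $\rho$, $\lambda$, $d_r$ goes from $T$ to $T'$, then it is a basis of the $k$-module of natural maps $T\to T'$. Otherwise this module is zero.
\end{lemma}
\begin{proof}
For $1\leq m\leq t+1$, let $V_m$ have a basis $x_0,\dots,x_{m-1},y_1,\dots,y_m$, where $x_i$ has bidegree $(p+i,t-i)$ and $y_i$ has bidegree $(p+i,t-i+1)$. The total differential is given by $dx_i=y_{i+1}-y_i$ and $dy_i=0$, with $y_0=0$. Put $x=\sum x_i$, so that $dx=y_m$.

If $T=E_r^{p,t}$ with $r\leq t+1$, take $V=V_r$. If $T=E_r^{p,t}$ with $r>t+1$, or if $T=H_t^{p+t}$, take $V=V_{t+1}/ky_{t+1}$. Every element of $T(S)$ is the image of $[x]\in T(V)$ under a map $V\to S$: send the $x_i$ to the components of a representative. So a natural map $T\to T'$ is determined by its value on $[x]$, which lies in $T'(V)$.

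As a filtered complex, $V$ is the direct sum of the span of $x,dx$ and the spans of $x_i,dx_i$ for $i\geq1$, and the latter have zero $E_1$-page. In the first case, $E_r(V)$ therefore has the basis $[x],d_r[x]$. If $r=2$, the only non-zero group $H^n_{t'}(V)$ is $H^{p+t+1}_{t-1}(V)$, with basis $\lambda[x]$. In the second case, every page has the basis $[x]$, and the only non-zero groups $H^n_{t'}(V)$ are those with $n=p+t$ and $t'\geq t$, again with basis $[x]$. Thus $T'(V)$ is zero unless a listed map goes from $T$ to $T'$, and then it is free on the image of $[x]$.
\end{proof}

\section{Construction of $U$}\label{sec:U}

A natural map in group cohomology can only be evaluated on modules. In this section we encode a double complex $S\in\mathcal{D}_k$ in a single $kG$-module $U_{\e}(S)$, and we show how to recover the terms of $S$ from such modules.

We first extend $D$ to first quadrant double complexes $X$ of $kG$-modules, by
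\[D(\e,X)^{p,t}=\bigoplus_{a,b}\Hom_G(R_b\otimes P_a,X^{p-a,t-b}).\]
For $x\in R_b$ and $z\in P_a$, the differentials are
\begin{align*}
(d_hf)(x\otimes z)&=f(x\otimes\partial z)+(-1)^ad_h(f(x\otimes z)),\\
(d_vf)(x\otimes z)&=f(\partial x\otimes z)+(-1)^bd_v(f(x\otimes z)).
\end{align*}
A module is regarded as a double complex concentrated in bidegree $(0,0)$. The functor $D(\e,-)$ is exact. We abbreviate $T(D(\e,X))$ to $T(\e,X)$. In terms of hypercohomology,
\begin{equation}\label{pages}
E_1^{p,t}(\e,X)=\bigoplus_a\Hom_Q\big(P_a,\mathbb{H}^t(N,X^{p-a,*})\big),\qquad E_2^{p,t}(\e,X)=\mathbb{H}^p\big(Q,\mathbb{H}^t(N,X^{\bullet,*})\big).
\end{equation}
We let all groups act trivially on $S$. If $\one$ denotes the extension of trivial groups, then $D(\one,S)=S$, and $\e\to\one$ induces an inflation map $S\to D(\e,S)$.

Now make $S\otimes R\otimes P$ into a double complex of $kG$-modules. We place $S^{p,t}\otimes R_b\otimes P_a$ in bidegree $(p-a,t-b)$ and set
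\begin{align*}
d_h(s\otimes x\otimes z)&=(-1)^a(d_hs\otimes x\otimes z-s\otimes x\otimes\partial z),\\
d_v(s\otimes x\otimes z)&=(-1)^b(d_vs\otimes x\otimes z-s\otimes\partial x\otimes z).
\end{align*}
The double complexes $S\otimes P$ and $S\otimes R$ are defined in the same way. For a double complex $X$, let $X^+$ be its largest first quadrant quotient. It is the result of two commuting truncations. The horizontal one discards the negative columns and replaces column $0$ by the cokernel of the incoming map $d_h$, and the vertical one does the same for the rows. Define
\[\widetilde{S}_{\e}=(S\otimes R\otimes P)^+,\qquad U_{\e}(S)=\widetilde{S}_{\e}^{\,0,0}.\]
With $S'=(S\otimes P)^+$ and $S''=(S\otimes R)^+$, we have
\begin{equation}\label{entries}
\widetilde{S}_{\e}^{\,i,l}=\bigoplus_b (S')^{i,l+b}\otimes R_b\quad(l>0),\qquad\quad \widetilde{S}_{\e}^{\,i,l}=\bigoplus_a (S'')^{i+a,l}\otimes P_a\quad(i>0).
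\end{equation}
The augmentations and the projection onto bidegree $(0,0)$ give maps of double complexes
\[S\xleftarrow{\ \varepsilon\ }\widetilde{S}_{\e}\xrightarrow{\ \beta\ }U_{\e}(S).\]
The formula $\nu(s)(x\otimes z)=s\otimes x\otimes z$ defines a map of double complexes $\nu:S\to D(\e,\widetilde{S}_{\e})$, and $\varepsilon_*\nu$ is the inflation map. Put $u=\beta_*\nu:S\to D(\e,U_{\e}(S))$.

\begin{lemma}\label{lem:universal}
Every map $g:S\to D(\e,M)$ equals $\overline{g}_*u$ for a module map $\overline{g}:U_{\e}(S)\to M$.
\end{lemma}
\begin{proof}
The module $U_{\e}(S)$ is the quotient of $\bigoplus_{a,b}S^{a,b}\otimes R_b\otimes P_a$ by the relations $d_hs\otimes x\otimes z=s\otimes x\otimes\partial z$ and $d_vs\otimes x\otimes z=s\otimes\partial x\otimes z$. Set $\overline{g}(s\otimes x\otimes z)=g(s)(x\otimes z)$. This respects the relations because $g$ commutes with $d_h$ and $d_v$.
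\end{proof}

\begin{lemma}\label{lem:epsilon}
The map $\varepsilon_*:T(\e,\widetilde{S}_{\e'})\to T(\e,S)$ is an isomorphism for every term $T$ and every morphism $\e\to\e'$, through which $G$ acts on $\widetilde{S}_{\e'}$.
\end{lemma}
\begin{proof}
In this proof $R$, $P$ and $S'$ are formed for $\e'$. The augmentations of $R$ and $P$ are homotopy equivalences over $\Z$, and truncation preserves homotopies. Factor $\varepsilon$ as $\widetilde{S}_{\e'}\to S'\to S$. The first map is a quasi-isomorphism on every column, so it induces an isomorphism on $E_1$ by (\ref{pages}).

The second map is a homotopy equivalence in the horizontal direction, and its homotopy inverse and the homotopies commute with $d_v$. They are also $N$-linear, because $N$ acts trivially on $S'$ and on $S$. Hence the $Q$-linear map $\mathbb{H}^t(N,(S')^{\bullet,*})\to\mathbb{H}^t(N,S^{\bullet,*})$ is a quasi-isomorphism. Now apply (\ref{pages}) and lemma \ref{lem:pro}.
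\end{proof}

The corresponding statement for $\beta$ is false in general, but it holds in suitable towers.

\begin{lemma}\label{lem:beta}
Let $(\e_j,X_j)$ be a tower of pairs, where $X_j$ is a first quadrant double complex of $kG_j$-modules. Suppose that, for all $a$ and $b$, the transition maps are zero on
\begin{enumerate}
\item[(a)] the groups $H^b(N_j,X_j^{i,l})$ with $l>0$, and
\item[(b)] the groups $H^a(Q_j,H^b(N_j,X_j^{i,0}))$ with $i>0$.
\end{enumerate}
Then $T(\e_j,X_j)\to T(\e_j,X_j^{0,0})$ is a pro-isomorphism for every term $T$.
\end{lemma}
\begin{proof}
Factor the projection as $X_j\to X_j^{\bullet,0}\to X_j^{0,0}$, and let $X'_j$ be the kernel of the first map. To compute a given $E_1^{p,t}(\e_j,X_j')$, we may replace $X'_j$ by its quotient with entries in bidegrees $(i,l)$ with $i\leq p$ and $l\leq t+1$. This quotient has a finite filtration whose factors are single entries $X_j^{i,l}$ with $l>0$. By (a) and (\ref{pages}), these have null $E_1$-towers. The long exact sequences for $E_1$ show that $E_1^{p,t}(\e_j,X_j')$ is null. So the first map induces a pro-isomorphism on $E_1$, and hence on $E_2$.

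The complex $H^t(N_j,X_j^{\bullet,0})$ maps onto its degree zero part, and the kernel has the entries $H^t(N_j,X_j^{i,0})$ with $i>0$. By (b) and the same filtration argument, the hypercohomology of $Q_j$ with coefficients in this kernel is null in each degree. By (\ref{pages}), the second map also induces a pro-isomorphism on $E_2$. We conclude by lemma \ref{lem:pro}.
\end{proof}

Let $C$ be a cyclic group which is either infinite, or of finite order $m$ with $m=0$ in $k$. In both cases there is a homomorphism $C\to(k,+)$ that sends a given generator to $1$. Let $\underline{c}$ be the extension $1\to C\to C\times C\to C\to1$ with the first factor as kernel. From now on, $\e_j$ denotes the direct product of $\e$ and $j$ copies of $\underline{c}$. In particular, $\e_0=\e$.

Given a morphism $\e\to\e'$, the pairs $(\e_j,\widetilde{S}_{\e'_j})$ form a tower. Its transition maps consist of the \emph{inclusion} $\e_j\to\e_{j+1}$ and the map $f:\widetilde{S}_{\e'_{j+1}}\to\widetilde{S}_{\e'_j}$ induced by the \emph{projection} $\e'_{j+1}\to\e'_j$.

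\begin{proposition}\label{prop:key}
For every term $T$, both maps in
\[\varprojlim T(\e_j,S)\xleftarrow{\ \varepsilon_*\ }\varprojlim T(\e_j,\widetilde{S}_{\e'_j})\xrightarrow{\ \beta_*\ }\varprojlim T(\e_j,U_{\e'_j}(S))\]
are isomorphisms.
\end{proposition}
\begin{proof}
By lemma \ref{lem:epsilon}, we only have to verify (a) and (b) for $X_j=\widetilde{S}_{\e'_j}$. We use the classical fact that a central element of a group acts trivially on its cohomology. Write $G_{j+1}=G_j\times\langle c_v\rangle\times\langle c_h\rangle$, where $c_v\in N_{j+1}$ and $c_h$ generate the two new copies of $C$, and similarly for $G'_{j+1}$. Observe that $f\circ c_v=f=f\circ c_h$.

Let $l>0$, and let $\omega:G'_{j+1}\to k$ be the homomorphism that sends $c_v$ to $1$ and vanishes on $G_j'$ and $c_h$. Using the first formula in (\ref{entries}), define $\gamma:X_{j+1}^{i,l}\to X_j^{i,l}$ by
\[\gamma\big(y\otimes(g_0,\dots,g_b)\big)=\omega(g_0)\,f\big(y\otimes(g_0,\dots,g_b)\big).\]
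This map is $G_j$-linear and satisfies $\gamma\circ(c_v-1)=f$. The transition map in (a) is therefore
\[f_*\circ\res=\gamma_*\circ\res\circ\,(c_v-1)_*.\]
It is zero, since $c_v$ is a central element of $N_{j+1}$.

Let $i>0$. We repeat the construction with the second formula in (\ref{entries}), using the homomorphism $Q'_{j+1}\to k$ that sends the image of $c_h$ to $1$ and vanishes on $Q'_j$. This gives a $G_j$-linear map $\gamma:X_{j+1}^{i,0}\to X_j^{i,0}$ with $\gamma\circ(c_h-1)=f$. As $c_h$ centralizes $N_{j+1}$, the module automorphism $c_h$ acts on $H^b(N_{j+1},X_{j+1}^{i,0})$ in the same way as its image in $Q_{j+1}$. This image is central, so $(c_h-1)_*$ vanishes on $H^a(Q_{j+1},H^b(N_{j+1},X_{j+1}^{i,0}))$. Now (b) follows as before.
\end{proof}

\section{Naturality and uniqueness of the sequences}\label{sec:natural}

We keep $k$ and $C$ as above. Let $\mathcal{G}$ be a class of groups that contains $C$ and the trivial group and is closed under finite direct products. A \emph{$\mathcal{G}$-pair} is a pair $(\e,M)$ in which $N$, $G$ and $Q$ belong to $\mathcal{G}$ and $M$ is a $kG$-module. For any $k$, one can take all groups, or the finitely presented, the polycyclic or the abelian groups. For $k=\Z/m$, one can also take the finite groups.

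\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be terms, and let $\theta:T(\e,M)\to T'(\e,M)$ be natural on $\mathcal{G}$-pairs. Then there is a unique natural map $\Theta:T\to T'$ of functors on $\mathcal{D}_k$ such that $\theta=\Theta_{D(\e,M)}$ for every $\mathcal{G}$-pair.
\end{theorem}
\begin{proof}
Take $S\in\mathcal{D}_k$ and $y\in T(S)$. Let $\e$ be an extension of groups in $\mathcal{G}$, and let $\e'$ be either $\e$ or $\one$. We also write $u$ for the compositions
\[S\xrightarrow{u}D(\e'_j,U_{\e'_j}(S))\to D(\e_j,U_{\e'_j}(S)).\]
They are compatible with the transition maps, because the projection $\e'_{j+1}\to\e'_j$ is a retraction of the inclusion. Since $\theta$ is natural, the elements $\theta(u_*y)$ define an element of $\varprojlim T'(\e_j,U_{\e'_j}(S))$. By proposition \ref{prop:key}, it corresponds to an element
\[z(\e,\e')=\big(z(\e,\e')_j\big)_j\in\varprojlim T'(\e_j,S).\]
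We define
\[\Theta_S(y)=z(\one,\one)_0\in T'(\one,S)=T'(S).\]
Every step of this construction is linear in $y$ and natural in $S$.

The morphism $\e\to\one$ induces maps of towers
\[(\e_j,\widetilde{S}_{\e_j})\longrightarrow(\e_j,\widetilde{S}_{\one_j})\longleftarrow(\one_j,\widetilde{S}_{\one_j}),\]
which are compatible with $\varepsilon$, $\beta$ and $u$. The naturality of $\theta$ now gives $z(\e,\e)=z(\e,\one)=\infl z(\one,\one)$. For $j=0$ this reads
\[z(\e,\e)_0=\infl\Theta_S(y)=\varepsilon_*\nu_*\Theta_S(y).\]
By lemma \ref{lem:epsilon}, the only element of $T'(\e,\widetilde{S}_{\e})$ that maps to $z(\e,\e)_0$ is $\nu_*\Theta_S(y)$. By the definition of $z(\e,\e)$, its image under $\beta_*$ is $\theta(u_*y)$. Thus
\[\theta(u_*y)=u_*\Theta_S(y)\quad\text{in } T'(\e,U_{\e}(S)).\]
Now let $S=D(\e,M)$. Lemma \ref{lem:universal} gives a module map $\overline{g}:U_{\e}(S)\to M$ with $\overline{g}_*u=\mathrm{id}$. Applying $\overline{g}_*$ to the last equation, we find $\theta(y)=\Theta_S(y)$.

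For uniqueness, suppose that $\theta$ comes from a natural map $\Theta'$ on $\mathcal{D}_k$. Then $\theta(u_*y)=\beta_*\nu_*\Theta'_S(y)$ at every level of the tower for $\e=\e'=\one$. Hence $z(\one,\one)_j=\infl\Theta_S'(y)$ for all $j$, and $j=0$ gives $\Theta_S(y)=\Theta'_S(y)$.
\end{proof}

In particular, lemma \ref{lem:formal} remains true for natural maps on $\mathcal{G}$-pairs.

\begin{theorem}\label{thm:unique}
Let $k=\Z$ and let $\mathcal{G}$ contain the infinite cyclic group.
\begin{enumerate}
\item Each map $\iota$, $\rho$, $\lambda$ in (\ref{long}) generates the infinite cyclic group of natural maps from its source to its target.
\item For $2\leq r<\infty$, the natural maps $E_r^{p,t}\to E_r^{p',t'}$ between first quadrant entries form an infinite cyclic group if $(p',t')$ is $(p,t)$ or $(p+r,t-r+1)$, generated by the identity or by $d_r$ respectively. In all other cases they vanish.
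\item Suppose that two consecutive maps $g,f$ in (\ref{long}) are replaced by natural maps $g',f'$ such that $\Image g'=\Ker f'$ for all $\mathcal{G}$-pairs. Then $g'=\pm g$ and $f'=\pm f$, with signs independent of the pair.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two statements follow from theorem \ref{thm:main} and lemma \ref{lem:formal}. In the third, we therefore have $f'=af$ and $g'=bg$ with $a,b\in\Z$. All inclusions in
\[\Ker f\subseteq\Ker f'=\Image g'\subseteq\Image g=\Ker f\]
are equalities. If a prime $\ell$ divides $a$, then $f'$, and hence $f$, vanishes whenever $\ell M=0$. This contradicts theorem \ref{thm:main} and lemma \ref{lem:formal} for $k=\Z/\ell$. So $a=\pm1$. The equality $\Image g'=\Image g$ gives $b=\pm1$ in the same way.
\end{proof}

This applies to the sequence of \cite{DHW}, and recovers the comparison theorems of \cite{Hue15} up to sign from naturality and exactness alone. It also shows that a continuation of (\ref{seven}) requires a term of a new kind.

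\begin{corollary}
There is no natural map from $H^3(Q,M^N)$ to a product of groups of the form $H^n(G,M)$ and $H^p(Q,H^t(N,M))$ whose kernel is $\Image\lambda$ for all pairs.
\end{corollary}
\begin{proof}
Each non-zero component of such a map is a multiple of the identity or of $\infl=\iota^3$. Since $\lambda$ has infinite order, no non-zero multiple of the identity occurs. So the kernel contains $\Ker\infl$. But $\Ker\infl/\Image\lambda$ is the image of $d_3:E_3^{0,2}\to E_3^{3,0}$, which is not always zero.
\end{proof}

The hypothesis on $\mathcal{G}$ in theorem \ref{thm:unique} cannot be dropped. For finite groups the answer is as follows.

\begin{corollary}
Consider all pairs $(\e,M)$ with $G$ finite. Let $f:T\to T'$ be a map in (\ref{long}) or a differential within the first quadrant. The natural maps $T\to T'$ form a free $\widehat{\Z}$-module with basis $f$. The natural exact sequences with the terms of (\ref{long}) are exactly those obtained by multiplying each map by a unit of $\widehat{\Z}$.
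\end{corollary}
\begin{proof}
The order of $G$ annihilates $E_2^{p,t}$ for $p+t>0$. As $T'$ has positive total degree, (\ref{formal}) shows that a power of $|G|$ annihilates $T'(\e,M)$, so $\widehat{\Z}$ acts on it. Let $\theta:T\to T'$ be natural. By theorem \ref{thm:main} with $k=C=\Z/m$, there is a unique $a_m\in\Z/m$ such that $\theta=a_mf$ whenever $mM=0$. By uniqueness, the $a_m$ define an element $a\in\widehat{\Z}$, and it remains to show that $\theta=af$.

Both functors commute with filtered colimits of modules, so we may assume that $M$ is finitely generated. Then $T'(\e,M)$ is finite. Since $\widehat{\Z}$ is flat and inverse limits of finite groups are exact,
\[T'(\e,M)\cong T'(\e,M\otimes\widehat{\Z})\cong\varprojlim_m T'(\e,M/mM).\]
The map $\theta-af$ vanishes for every $M/mM$, so it vanishes for $M$.

Multiplication by a unit changes neither kernels nor images. A non-unit of $\widehat{\Z}$ is divisible by some prime, and is excluded as in the proof of theorem \ref{thm:unique}.
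\end{proof}

\section{Cocycle description}\label{sec:cocycles}

Fix a section $\alpha:Q\to G$ with $\alpha(1)=1$, and put $f_\alpha(q_1,q_2)=\alpha(q_1)\alpha(q_2)\alpha(q_1q_2)^{-1}$. Our formulas use three families of cubes, modelled on those of Adams' cobar construction \cite{Adams}.

\subsection{Three families of cubes}
The complex $R$ carries the shuffle product
\[(g_0,\dots,g_a)*(h_0,\dots,h_b)=\sum\pm(g_{i_0}h_{j_0},\dots,g_{i_{a+b}}h_{j_{a+b}}).\]
The sum runs over the monotone lattice paths from $(0,0)$ to $(a,b)$, each with the sign of the corresponding shuffle. This product is associative and satisfies $\partial(x*y)=\partial x*y+(-1)^{|x|}x*\partial y$. The tuples whose entries all lie in one coset of $N$ span a differential graded subalgebra $L$ of $R$.

Let $I=\{i_1<\dots<i_m\}$, and let $v$ be a map from the set of subsets of $I$ to $G$. Its \emph{cube} is
\[\langle v\rangle=\sum_{\varsigma\in\Sigma_m}\sgn(\varsigma)\big(v(\emptyset),v(\{i_{\varsigma(1)}\}),v(\{i_{\varsigma(1)},i_{\varsigma(2)}\}),\dots,v(I)\big)\in R_m.\]
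It is the image under $v$ of the $m$-fold shuffle product of an interval. Hence
\[\partial\langle v\rangle=\sum_{j=1}^m(-1)^j\big(\langle v_j^0\rangle-\langle v_j^1\rangle\big),\]
where $v_j^0$ and $v_j^1$ are the restrictions to the subsets that omit, respectively contain, $i_j$. Also, $\langle v\rangle*\langle v'\rangle$ is the cube of $J\sqcup J'\mapsto v(J)v'(J')$. A cube is zero if $v$ is independent of one coordinate or symmetric in two coordinates.

Let $\bq=(q_1,\dots,q_p)\in Q^p$. For a non-empty subset $J=\{j_0<\dots<j_l\}$ of $\{0,\dots,p\}$, put
\[a(J)=\alpha(q_{j_0+1}\cdots q_{j_1})\,\alpha(q_{j_1+1}\cdots q_{j_2})\cdots\alpha(q_{j_{l-1}+1}\cdots q_{j_l}),\]
which is $1$ if $l=0$. We define
\begin{align*}
\tau(\bq)&=\big\langle J\mapsto a(\{0\}\cup J\cup\{p\})\big\rangle\in L_{p-1}, && J\subseteq\{1,\dots,p-1\},\\
\sigma(\bq)&=\big\langle J\mapsto a(\{0\}\cup J)\big\rangle\in R_p, && J\subseteq\{1,\dots,p\},\\
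\kappa(g_0,\dots,g_p)&=\big\langle J\mapsto g_{\min(J\cup\{p\})}\,a(J\cup\{p\})\big\rangle\in L_p, && J\subseteq\{0,\dots,p-1\}.
\end{align*}
In the first line $p\geq1$, and in the last line $q_j=\pi(g_{j-1}^{-1}g_j)$.

Write $\tau_{ij}=\tau(q_{i+1},\dots,q_j)$, $\kappa_j=\kappa(g_0,\dots,g_j)$ and $\bq_{>j}=(q_{j+1},\dots,q_p)$. Let $\partial_j\bq$ be obtained by multiplying $q_j$ and $q_{j+1}$ if $j<p$, and by deleting $q_p$ if $j=p$. The boundary formula for cubes gives
\begin{align}
\partial\tau(\bq)&=\sum_{j=1}^{p-1}(-1)^j\big(\tau(\partial_j\bq)-\tau_{0j}*\tau_{jp}\big),\label{dtau}\\
\partial\sigma(\bq)&=\sum_{j=1}^{p}(-1)^j\big(\sigma(\partial_j\bq)-\tau_{0j}*\sigma(\bq_{>j})\big),\label{dsigma}\\
\partial\kappa_p&=\sum_{j=0}^{p-1}(-1)^{j+1}\big(\kappa(g_0,\dots,\widehat{g_j},\dots,g_p)-\kappa_j*\tau_{jp}\big).\label{dkappa}
\end{align}
If $q_i=1$, then $\sigma(\bq)=0$, and also $\tau(\bq)=0$ provided $p\geq2$. If $g_{i-1}=g_i$, then $\kappa_p=0$. Indeed, in each case the map $v$ is symmetric in $i-1$ and $i$ if both are coordinates, and otherwise it is independent of the one that is a coordinate.

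\subsection{The twisted complex}
Let $W$ be the free left $L$-module on symbols $[\bq]$ of degree $p\geq0$, with all $q_i\neq1$. We put $[\bq]=0$ if some $q_i=1$. Define
\begin{equation}\label{dW}
\partial[\bq]=\sum_{j=1}^p(-1)^j\big([\partial_j\bq]-\tau_{0j}[\bq_{>j}]\big),\qquad \partial(x[\bq])=(\partial x)[\bq]+(-1)^{|x|}x*\partial[\bq].
\end{equation}
The first formula is also valid if some $q_i=1$. For $i=1$ the two terms with $j=1$ cancel, for $i>1$ the terms $[\partial_{i-1}\bq]$ and $[\partial_i\bq]$ cancel, and all other terms vanish. Define $G$-linear maps $\phi:W\to R$ and $\psi:R\to W$ by
\[\phi(x[\bq])=x*\sigma(\bq),\qquad \psi(g_0,\dots,g_n)=\sum_{i=0}^n(-1)^i\kappa_i[\bq_{>i}].\]
They are well-defined by the vanishing statements above.

\begin{lemma}\label{lem:W}
We have $\partial^2=0$ on $W$, and $\phi$ and $\psi$ are chain maps.
\end{lemma}
\begin{proof}
As $\partial^2$ is $L$-linear, it suffices to expand $\partial^2[\bq]$. The terms $[\partial_i\partial_j\bq]$ cancel by the simplicial identities. Each term $\tau_{0j}[\partial_i(\bq_{>j})]$ occurs twice, with signs $(-1)^{i+1}$ and $(-1)^i$. What remains is
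\[\sum_{l=1}^p(-1)^l\Big(\sum_{j=1}^{l-1}(-1)^j\big(\tau(\partial_j(q_1,\dots,q_l))-\tau_{0j}*\tau_{jl}\big)-\partial\tau_{0l}\Big)[\bq_{>l}],\]
which is zero by (\ref{dtau}). Equation (\ref{dsigma}) says that $\phi$ is a chain map.

Finally, expand $\partial\psi(g_0,\dots,g_n)$ by (\ref{dkappa}) and (\ref{dW}). Each term $(\kappa_j*\tau_{ji})[\bq_{>i}]$ occurs twice, with signs $(-1)^{i+j}$ and $(-1)^{i+j+1}$. We are left with
\[\sum_{j<i}(-1)^{i+j-1}\kappa(g_0,\dots,\widehat{g_j},\dots,g_i)[\bq_{>i}]+\sum_{i<j}(-1)^{i+j}\kappa_i[\partial_{j-i}(\bq_{>i})].\]
For fixed $j$, these terms add up to $(-1)^j\psi(g_0,\dots,\widehat{g_j},\dots,g_n)$.
\end{proof}

Since $L=\Z G\otimes_{\Z N}B(N)$, the group $\Hom_G(L_t,M)$ is the group $C^t(N,M)$ of normalized cochains. For $w\in C^t(N,M)$ and $g\in G$, the cochain $x\mapsto w(x*g)$ is the usual conjugate ${}^gw$. Therefore
\[K=\Hom_G(W,M),\qquad K^n=\bigoplus_{p+t=n}C^p(Q,C^t(N,M)),\]
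is a cochain complex with differential $\delta=\delta_0+\delta_1+\delta_2+\cdots$, where $\delta_r$ has bidegree $(r,1-r)$. The map $\delta_0$ is the coboundary of $N$. For $w\in C^p(Q,C^t(N,M))$, formula (\ref{dW}) gives
\begin{align*}
(\delta_1w)(q_1,\dots,q_{p+1})&=(-1)^t\Big({}^{\alpha(q_1)}w(\bq_{>1})+\sum_{j=1}^{p+1}(-1)^jw(\partial_j\bq)\Big),\\
(\delta_rw)(q_1,\dots,q_{p+r})(x)&=(-1)^t\,w(\bq_{>r})\big(x*\tau(q_1,\dots,q_r)\big)\qquad(r\geq2).
\end{align*}

\subsection{The maps $\iota$, $\rho$ and $\lambda$}
For $0\leq t\leq n$, call $(w_0,\dots,w_t)$ a \emph{family of degree} $n$ if $w_i\in C^{n-i}(Q,C^i(N,M))$. Components outside the indicated range are zero.

\begin{theorem}\label{thm:cocycles}
The group $H^n(G,M)_t$ consists of the families $(w_0,\dots,w_t)$ of degree $n$ with
\[\sum_{r\geq0}\delta_rw_{i+r-1}=0\qquad(0\leq i\leq t+1),\]
modulo the families $\delta w'$, where $w'\in K^{n-1}$ satisfies $w'_i=0$ for $i>t$ and $\delta_0w'_t=0$. The maps are as follows.
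\begin{enumerate}
\item The map $\iota$ appends a zero component, and $\rho[w]$ is the class of $\bq\mapsto[w_t(\bq)]$.
\item Represent a class in $H^p(Q,H^t(N,M))$ by $w_t$ with $\delta_0w_t=0$, and choose $w_{t-1}$ with $\delta_1w_t+\delta_0w_{t-1}=0$. Its image under $\lambda$ has the components $\delta_{t-i+1}w_t+\delta_{t-i}w_{t-1}$, for $0\leq i\leq t-1$.
\item If $w=w_t+\dots+w_{t-r+1}$ and $\delta w$ vanishes in the rows $>t-r+1$, then $d_r[w_t]$ is represented by $\sum_{j=1}^r\delta_jw_{t-r+j}$.
\item The image of $[w]$ in $H^n(G,M)$ is represented by the homogeneous cocycle
\[(g_0,\dots,g_n)\mapsto\sum_{i=0}^t(-1)^i\,w_i(q_{i+1},\dots,q_n)\big(\kappa(g_0,\dots,g_i)\big),\qquad q_j=\pi(g_{j-1}^{-1}g_j).\]
Conversely, for $t=n$, a cocycle $c$ of $G$ corresponds to the family $w_i(\bq)(x)=c(x*\sigma(\bq))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Delta:R\to R\otimes P$ be the Alexander-Whitney map
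\[\Delta(g_0,\dots,g_n)=\sum_i(g_0,\dots,g_i)\otimes(\pi g_i,\dots,\pi g_n).\]
Let $x\in L_t$ be a tuple lying over $\overline{x}\in Q$, and let $\bq$ have length $p$. Along a tuple occurring in $x*\sigma(\bq)$, the coset can only change when $\max(\{0\}\cup J)$ increases. This happens at most $p$ times. Since $P$ is normalized, $\Delta\phi(x[\bq])$ lies in $R\otimes P_{\leq p}$. A tuple contributes to $R_t\otimes P_p$ only if the maximum increases in each of its last $p$ steps. This forces both the shuffle and the permutation to be trivial, so the component in $R_t\otimes P_p$ is
\[x\otimes\overline{x}\,(1,q_1,q_1q_2,\dots,q_1\cdots q_p).\]

It follows that $(\Delta\phi)^*$ is a filtered map from the total complex of $D(\e,M)$ to $K$. On the $p$-th graded piece it is the map
\[C^p(Q,\Hom_N(R,M))\to C^p(Q,\Hom_N(B(N),M))\]
induced by the inclusion $B(N)\subseteq R$ of free $N$-resolutions. So it is an isomorphism on $E_1$. The filtrations are finite in each degree, so it is also an isomorphism on the cohomology of every $F^p$. We can therefore compute (\ref{long}) and the differentials in $K$. The descriptions in section \ref{sec:sequence} and the definition of $d_r$ give all statements except the last.

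The map $\Delta$ is a map of free resolutions, so $\Delta^*$ induces the usual identification of the total cohomology with $H^n(G,M)$. Hence $\phi^*$ induces our identification $H^n(G,M)\cong H^n(K)$. The chain map $\phi\psi:R\to R$ is the identity in degree zero, so it is homotopic to the identity. Thus $\psi^*$ induces the inverse of $\phi^*$, which proves the last statement.
\end{proof}

For $t=1$, the values of $w_1$ are derivations $N\to M$. Since $\tau(q_1,q_2)=(1,f_\alpha(q_1,q_2))*\alpha(q_1q_2)$, the map $\lambda:H^p(Q,H^1(N,M))\to H^{p+2}(Q,M^N)$ is given by the cocycle
\[\bq\mapsto\alpha(q_1)\cdot w_0(\bq_{>1})+\sum_{j=1}^{p+2}(-1)^jw_0(\partial_j\bq)-\big({}^{\alpha(q_1q_2)}w_1(\bq_{>2})\big)\big(f_\alpha(q_1,q_2)\big).\]
For $p=0$ this is the second formula for $\tr$ in \cite{DHW}. For $p=1$ it is, up to sign, their formula for $\lambda$.

\section{Example: The finite Heisenberg groups}\label{sec:example}

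Suppose that $N$ is central and that $G$ acts trivially on $M$. Let $w$ be a $2$-cocycle of $N$, written inhomogeneously, and abbreviate $f_\alpha$ to $f$. Then $\delta_1w=0$, so $\lambda[w]\in H^3(G,M)_1$ is represented by the family $(\delta_3w,\delta_2w)$, where
\begin{align*}
(\delta_2w)(q_1,q_2)(n)&=w(n,f(q_1,q_2))-w(f(q_1,q_2),n),\\
(\delta_3w)(q_1,q_2,q_3)&=w(f(q_1,q_2q_3),f(q_2,q_3))-w(f(q_1q_2,q_3),f(q_1,q_2)).
\end{align*}

Let $G$ be the Heisenberg group modulo a prime $\ell$, so that $N=\Z/\ell$, $Q=(\Z/\ell)^2$ and $f((a,b),(a',b'))=ba'$. Take $M=\Z$. Since $H^1(N,\Z)=0$, the sequence (\ref{long}) for $t=1$ gives
\[H^3(G,\Z)_1\cong H^3(Q,\Z)\cong H^2(Q,\mathbb{Q}/\Z)\cong\Z/\ell.\]
Let $\mu(n)\in\{0,1/\ell,\dots,(\ell-1)/\ell\}$ represent $n/\ell$. The group $H^2(N,\Z)$ is generated by the class of $w(n,n')=\mu(n)+\mu(n')-\mu(n+n')$. We find that $\delta_2w=0$ and that $\delta_3w$ is the coboundary of the rational cochain $\mu\circ f$. So $\lambda[w]$ corresponds to the class of $f/\ell$ in $H^2(Q,\mathbb{Q}/\Z)$, which is non-zero because $f$ is not symmetric.

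Hence $\lambda:H^2(N,\Z)^Q\to H^3(G,\Z)_1$ is an isomorphism. By exactness for $t=2$, the eighth term $H^3(G,\Z)_1\cong\Z/\ell$ maps to zero in $H^3(G,\Z)$. This is in contrast with the fifth term, which always embeds in $H^2(G,M)$.

\section{Split extensions with arbitrary modules}\label{sec:split}

If $\e$ splits and $N$ acts trivially on $M$, then $\tr$ and $\lambda$ in (\ref{seven}) vanish \cite{DHW}. Without the condition on $M$, splitting alone puts no restriction on the sequences. Recall that a group is \emph{acyclic} if it has the integral homology of the trivial group. By a theorem of Baumslag, Dyer and Heller \cite{BDH}, every abelian group is the centre of an acyclic group. Fix an acyclic group $\Gamma$ whose centre is free abelian of infinite rank.

\begin{theorem}
Let $\e$ be the product extension $1\to\Gamma\to\Gamma\times\Gamma\to\Gamma\to1$. For every $S\in\mathcal{D}_k$, the map $u:S\to D(\e,U_{\e}(S))$ induces an isomorphism on every term. In particular, the sequences (\ref{formal}) of $S$, and its spectral sequence from $E_2$ on, are those of $\e$ with coefficients in $U_{\e}(S)$.
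\end{theorem}
\begin{proof}
Since $\Gamma$ is acyclic, its hypercohomology with coefficients in a bounded below complex with trivial action is the cohomology of that complex. By (\ref{pages}), the inflation map $\varepsilon_*\nu$ is an isomorphism on $E_2$. By lemmas \ref{lem:pro} and \ref{lem:epsilon}, $\nu$ is an isomorphism on every term. We will apply lemma \ref{lem:beta} to the constant tower $(\e,\widetilde{S}_{\e})$, so we have to show that the groups in (a) and (b) vanish.

Let $A\cong\Z^m$ be a central subgroup of $\Gamma$. The Koszul complex computing $H^*(A,\Z A)$ is a bounded complex of free abelian groups, whose only cohomology is $\Z$ in degree $m$. It is therefore homotopy equivalent over $\Z$ to a copy of $\Z$ in degree $m$.

First regard $A$ as a subgroup of $N$, and let $l>0$. As $R_b$ is free over $A$, (\ref{entries}) shows that $\widetilde{S}_{\e}^{\,i,l}$ is an induced $A$-module $\Z A\otimes Y$. Tensoring the Koszul complex with $Y$ gives $H^b(A,\widetilde{S}_{\e}^{\,i,l})=0$ for $b<m$. Since $A$ is normal in $N$, also $H^b(N,\widetilde{S}_{\e}^{\,i,l})=0$ for $b<m$.

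Next regard $A$ as a subgroup of the second factor, and let $i>0$. The module $P_a$ is free over $A$ and $N$ acts trivially on it. By (\ref{entries}), we have $\widetilde{S}_{\e}^{\,i,0}\cong\Z A\otimes Y$ as $(A\times N)$-modules, for some $N$-module $Y$. Tensor the Koszul complex with $Y$ and apply the additive functor $H^b(N,-)$. The result is the Koszul complex of the $A$-module $H^b(N,\widetilde{S}_{\e}^{\,i,0})$, and it has no cohomology in degrees $<m$. Since $A$ is normal in $Q$, we get $H^a(Q,H^b(N,\widetilde{S}_{\e}^{\,i,0}))=0$ for $a<m$. As $m$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem{Barnes} D.~W. Barnes, \emph{Spectral sequence constructors in algebra and topology}, Mem. Amer. Math. Soc. \textbf{53} (1985), no.~317.

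\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem{CELW} J. Cirici, D. Egas Santander, M. Livernet and S. Whitehouse, \emph{Model category structures and spectral sequences}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 2815--2848.

\bibitem{DHW} K. Dekimpe, M. Hartl and S. Wauters, \emph{A seven-term exact sequence for the cohomology of a group extension}, J. Algebra \textbf{369} (2012), 70--95; arXiv:1103.4052.

\bibitem{GG} J.~A. Guccione and J.~J. Guccione, \emph{Hochschild (co)homology of Hopf crossed products}, K-Theory \textbf{25} (2002), 139--169; arXiv:math/0104075.

\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of group extensions}, Trans. Amer. Math. Soc. \textbf{74} (1953), 110--134.

\bibitem{Hue81a} J. Huebschmann, \emph{Automorphisms of group extensions and differentials in the Lyndon-Hochschild-Serre spectral sequence}, J. Algebra \textbf{72} (1981), 296--334.

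\bibitem{Hue81b} J. Huebschmann, \emph{Group extensions, crossed pairs and an eight term exact sequence}, J. Reine Angew. Math. \textbf{321} (1981), 150--172.

\bibitem{Hue15} J. Huebschmann, \emph{Exact sequences in the cohomology of a group extension}, J. Algebra \textbf{444} (2015), 297--312; arXiv:1303.3174.

\bibitem{Massey} W.~S. Massey, \emph{Exact couples in algebraic topology I, II}, Ann. of Math. (2) \textbf{56} (1952), 363--396.

\bibitem{Sah} C.-H. Sah, \emph{Cohomology of split group extensions}, J. Algebra \textbf{29} (1974), 255--302.

\bibitem{Sz} R.~H. Szczarba, \emph{The homology of twisted cartesian products}, Trans. Amer. Math. Soc. \textbf{100} (1961), 197--216.

\bibitem{Wall} C.~T.~C. Wall, \emph{Resolutions for extensions of groups}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 251--255.

\bibitem{WNC} Q.-R. Wang, S.-Q. Ning and M. Cheng, \emph{Domain wall decorations, anomalies and spectral sequences in bosonic topological phases}, arXiv:2104.13233.

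\bibitem{Weibel} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
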